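\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb F}_p}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Complexity of test ideals and Bernstein--Sato roots]
{The complexity of test ideals, $F$-pure thresholds, and Bernstein--Sato roots}
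\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Test ideals, $F$-pure thresholds, and Bernstein--Sato roots are the characteristic $p$ counterparts of multiplier ideals, log canonical thresholds, and the roots of the $b$-function. We give algorithms that compute all three in polynomial space for an arbitrary polynomial ideal over $\FF$, using only linear algebra. We then prove matching lower bounds for every prime $p$. Recognizing the $F$-pure threshold, or a Bernstein--Sato root, is $\PSPACE$-complete, already for one sparse form in two variables. Recognizing an $F$-jumping number is strictly harder: it is $\EXPSPACE$-complete, already for a fixed rational number and polynomials of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Berkesch and Leykin \cite{BL} gave algorithms for the Bernstein--Sato polynomial, the log canonical threshold, the jumping coefficients, and the multiplier ideals of a polynomial ideal in characteristic zero. A theme of their work is that costly elimination steps can sometimes be traded for linear algebra. Each of these invariants has a counterpart in characteristic $p$. For these counterparts we carry out that trade in full and determine the complexity of the resulting problems.

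Let $R=\FF[x_1,\dots,x_n]$, let $\fm=(x_1,\dots,x_n)$, and let $\fa=(f_1,\dots,f_r)$ be a nonzero ideal. For an ideal $\fb$, let $\fb^{[1/p^e]}$ denote the smallest ideal $J$ with $\fb\subseteq J^{[p^e]}$, and set
\[
I_e(N)=(\fa^N)^{[1/p^e]}\qquad(e,N\in\NN).
\]
The \emph{test ideal} of $\fa$ with exponent $c\ge0$ is
\[
\tau(\fa^c)=I_e(\lceil cp^e\rceil)\qquad(e\gg0),
\]
see \cite{HY,BMS}. A multiplier ideal reduces to the corresponding test ideal modulo all large primes \cite{HY}. A number $c>0$ is an \emph{$F$-jumping number} if $\tau(\fa^c)\ne\tau(\fa^{c'})$ for all $c'<c$. When $\fa\subseteq\fm$, the \emph{$F$-pure threshold} $\fpt(\fa)$ is the least $c$ with $\tau(\fa^c)\subseteq\fm$.

An integer $N\ge0$ is a \emph{$\nu$-invariant of level $e$} if $I_e(N)\ne I_e(N+1)$. A $p$-adic integer $\alpha$ is a \emph{Bernstein--Sato root} of $\fa$ if, for every $e$, it is congruent modulo $p^e$ to a $\nu$-invariant of level $e$. These roots were introduced through the $V$-filtration by Musta\c{t}\u{a} \cite{Mus} and Bitoun \cite{Bit} for hypersurfaces, and by Quinlan-Gallego for all ideals. The equivalent description used here is from \cite[Proposition~4.2 and Section~6.5]{QG}.

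An input consists of the prime $p$, the lists of terms of the polynomials, and any rational numbers involved. All integers, including exponents, are written in binary. Space bounds refer to working memory, so an output may be exponentially long.

\begin{theorem}\label{thm:upper}
The following can be computed in polynomial space, and hence in singly exponential time:
\begin{enumerate}
\item generators of $\tau(\fa^c)$, for a given rational $c>0$;
\item the $F$-pure threshold of $\fa\subseteq\fm$, as an eventually periodic base $p$ expansion;
\item all Bernstein--Sato roots of $\fa$, as eventually periodic $p$-adic expansions.
\end{enumerate}
In exponential space one can list the $F$-jumping numbers in $(0,c]$ and test membership in $\tau(\fa^c)$.
\end{theorem}

The next two theorems supply the matching lower bounds. Completeness is with respect to polynomial time reductions.

\begin{theorem}\label{thm:pspace}
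Fix a prime $p$. It is $\PSPACE$-complete to decide whether a given rational number equals $\fpt(\fa)$. It is also $\PSPACE$-complete to decide whether a given rational number is a Bernstein--Sato root of $\fa$. Both statements remain true under either of the following restrictions:
\begin{enumerate}
\item $\fa$ is generated by one homogeneous polynomial in two variables;
\item $\fa$ is generated by polynomials of degree at most $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:expspace}
Fix a prime $p$, and let $c=1/p+1/p^4$. It is $\EXPSPACE$-complete to decide whether $c$ is an $F$-jumping number of a given polynomial $f$ of degree at most $p^3+3p$. The same holds for membership in $\tau(f^c)$.
\end{theorem}

The Bernstein--Sato roots of a hypersurface are the negatives of its $F$-jumping numbers in $(0,1]$ with denominator prime to $p$ \cite{Bit}. Since $\PSPACE\ne\EXPSPACE$, our results show unconditionally that jumping numbers with $p$ in the denominator are harder to recognize than the others. All three theorems concern positive characteristic; we do not determine the complexity of the characteristic zero problems in \cite{BL}.

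Blickle, Musta\c{t}\u{a}, and Smith \cite{BMS} proved that $F$-jumping numbers are discrete and rational, and we rely on their observation that Frobenius roots keep degrees bounded. Finiteness and rationality of Bernstein--Sato roots are due to Quinlan-Gallego \cite{QG}. Algorithms for $F$-pure thresholds were given by Hern\'andez \cite{Her} for binomials and by Hern\'andez and Teixeira \cite{HT} for binary forms. Hern\'andez, N\'u\~nez-Betancourt, and Witt \cite{HNW} compute the thresholds, jumping numbers, and test ideals of any single polynomial, and Schwede and Tucker \cite{ST} treat the computation of test ideals of nonprincipal ideals. Implementations in Macaulay2 are described in \cite{TI,FT}. We know of no earlier determination of the complexity of these problems, and of no earlier algorithm for the Bernstein--Sato roots of an arbitrary ideal.

Our use of lexicographically irreducible words is borrowed from the theory of growth and length of algebras \cite{KL,Paz}, and the periodicity argument that accompanies it goes back to Morse and Hedlund \cite{MH}. Theorem~\ref{thm:expspace} rests on the theorem of Mayr and Meyer \cite{MM} and on a refinement of the observation of Musta\c{t}\u{a} and Yoshida \cite{MY} that arbitrary ideals occur as test ideals.

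\subsection*{Outline}
Section~\ref{sec:linear} expresses all the ideals $I_e(N)$ through products of $p$ fixed spaces of matrices, one for each base $p$ digit. Section~\ref{sec:words} shows that few strings of digits matter, and that these are nearly periodic. The algorithms and the proof of Theorem~\ref{thm:upper} appear in Section~\ref{sec:algorithms}. Theorems~\ref{thm:pspace} and~\ref{thm:expspace} are proved in Section~\ref{sec:lower}, and Section~\ref{sec:examples} contains examples.

\section{Frobenius roots via linear algebra}\label{sec:linear}

\subsection{Background}
We use the following facts from \cite[Section~2]{BMS}. Write each generator $h$ of $\fb$ as $\sum_\lambda h_\lambda^{p^e}x^\lambda$ with $0\le\lambda_i<p^e$. Then the $h_\lambda$ generate $\fb^{[1/p^e]}$. Consequently,
\[
(\fb^{[1/p^e]})^{[1/p]}=\fb^{[1/p^{e+1}]}
\quad\text{and}\quad
(g^{p^e}\fb)^{[1/p^e]}=g\,\fb^{[1/p^e]}.
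\]
In particular, a $\nu$-invariant of level $e+1$ is also one of level $e$. For a principal ideal $\fa=(f)$ we obtain
\begin{equation}\label{eq:principal}
\tau(f^{N/p^e})=I_e(N)\quad\text{and}\quad I_e(N+mp^e)=f^mI_e(N).
\end{equation}
The ideals $I_e(\lceil cp^e\rceil)$ increase with $e$. The function $c\mapsto\tau(\fa^c)$ is decreasing, and it is constant on a small interval $[c,c+\epsilon)$ for every $c$. Finally, for $\fa\subseteq\fm$ (see also \cite{MTW}),
\begin{equation}\label{eq:fpt}
\fpt(\fa)=\lim_{e\to\infty}p^{-e}\max\{N\mid I_e(N)\not\subseteq\fm\}.
\end{equation}

\subsection{By way of the Rees algebra}
Let $[p]=\{0,\dots,p-1\}$. The polynomial ring $P=R[y_1,\dots,y_r]$ acts on $R[z]$, with $y_i$ acting as multiplication by $zf_i$. Define $\FF$-linear maps $\kappa_{\lambda,a}\colon R[z]\to R[z]$ by
\[
h=\sum_{\lambda\in[p]^n,\ a\in[p]}\kappa_{\lambda,a}(h)^p\,x^\lambda z^a,
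\]
and for $\mu\in[p]^r$ set $T_{\lambda,\mu,a}(h)=\kappa_{\lambda,a}(y^\mu h)$. Directly from the definition,
\begin{equation}\label{eq:commute}
\kappa_{\lambda,a}(x^\beta y^\gamma h)=x^{\beta'}y^{\gamma'}T_{\lambda',\mu,a}(h),
\end{equation}
where $\lambda'\in[p]^n$, $\mu\in[p]^r$, $\beta'$, and $\gamma'$ are determined by
\[
\lambda'+\beta=\lambda+p\beta'\quad\text{and}\quad\gamma=\mu+p\gamma'.
\]

Let $d$ bound the degrees of the $f_i$. The space
\[
W=\operatorname{span}_{\FF}\{x^\beta z^j\mid |\beta|\le rd,\ 0\le j\le r\}
\]
is preserved by every $T_{\lambda,\mu,a}$. Indeed, elements of $y^\mu W$ have degree at most $prd$ in $x$ and at most $pr$ in $z$. Throughout the paper we set
\[
M=\dim W=(r+1)\binom{n+rd}{n},\qquad K=M^2,\qquad E=K(M+1).
\]

\begin{definition}
For a digit $a\in[p]$, let $A_a\subseteq\End(W)$ be the span of the maps $T_{\lambda,\mu,a}$, over all $\lambda$ and $\mu$. For a word $w=a_1\cdots a_e$ of length $|w|=e$, let
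\[
\val w=\sum_{i=1}^e a_ip^{e-i}\quad\text{and}\quad A_w=A_{a_1}\cdots A_{a_e}.
\]
A product of subspaces always means the span of the products of their elements. The empty word is assigned the span of the identity.
\end{definition}

Let $U\subseteq W$ be spanned by $1$, and let $U'\subseteq W$ be spanned by $f_1,\dots,f_r$. The spaces $A_wU$ and $A_wU'$ are graded by degree in $z$.

\begin{proposition}\label{prop:rees}
For every word $w$ of length $e$,
\begin{align*}
P\cdot A_wU&=\bigoplus_{m\ge0}I_e(\val w+mp^e)\,z^m,\\
P\cdot A_wU'&=\bigoplus_{m\ge0}I_e(\val w+mp^e+1)\,z^m.
\end{align*}
\end{proposition}

\begin{proof}
For $e=0$ the assertions read $PU=\bigoplus\fa^mz^m$ and $PU'=\bigoplus\fa^{m+1}z^m$, which are clear. For a subspace $X\subseteq R[z]$, let $\Phi_a(X)=\sum_\lambda\kappa_{\lambda,a}(X)$. By \eqref{eq:commute}, we have $\Phi_a(PV)=P\cdot A_aV$ for every subspace $V\subseteq W$. On the other hand, for ideals $J_m\subseteq R$,
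\[
\Phi_a\Big(\bigoplus_m J_mz^m\Big)=\bigoplus_m J_{a+pm}^{[1/p]}\,z^m.
\]
Since $\val{aw}=ap^e+\val w$, applying $\Phi_a$ to the formulas for $w$ gives those for $aw$.
\end{proof}

The next lemma will replace module membership by a linear system of controlled size. Let $P_{\le m}$ denote the elements of $P$ of total degree at most $m$ in $x$ and $y$.

\begin{lemma}\label{lem:contract}
Let $V,V'\subseteq W$ be subspaces with $V\subseteq PV'$. Then
\[
A_wV\subseteq P_{\le n+r}\cdot A_wV'
\]
for all sufficiently long words $w$.
\end{lemma}

\begin{proof}
Choose $m$ with $V\subseteq P_{\le m}V'$. For $h\in V'$ and $|\beta|+|\gamma|\le m$, apply \eqref{eq:commute} to
$T_{\lambda,\mu,a}(x^\beta y^\gamma h)=\kappa_{\lambda,a}(x^\beta y^{\gamma+\mu}h)$.
The resulting exponents satisfy
\[
p|\beta'|\le|\beta|+n(p-1)\quad\text{and}\quad p|\gamma'|\le|\gamma|+r(p-1).
\]
Hence $A_aV\subseteq P_{\le m'}A_aV'$ with $m'=\lfloor(m+(n+r)(p-1))/p\rfloor$. Now $m'<m$ if $m>n+r$, and $m'\le n+r$ otherwise. The lemma follows by iteration.
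\end{proof}

\section{Essential words}\label{sec:words}

\subsection{Periodicity}
Consider any finite totally ordered alphabet, with a subspace $B_a\subseteq\End(W)$ assigned to each letter $a$. Define $B_w$ for words $w$ by taking products, and order the words of each fixed length lexicographically.

\begin{definition}
A word $w$ is \emph{essential} if $B_w\not\subseteq\sum_{w'>w}B_{w'}$, where $w'$ runs over words of the same length as $w$.
\end{definition}

A \emph{factor} of a word is a block of consecutive letters.

\begin{lemma}\label{lem:words}
Essential words have the following properties.
\begin{enumerate}
\item There are at most $K$ essential words of each length. The sums $\sum_{w'>w}B_{w'}$ and $\sum_{|w'|=e}B_{w'}$ do not change if $w'$ is required to be essential.
\item Every factor of an essential word is essential.
\item An essential word of length $e>K$ has a factor $v^k$ with $1\le|v|\le K$ and $k|v|\ge e-K$.
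\item If all finite factors of a one-sided infinite word are essential, then the word is eventually periodic, with preperiod and period of total length at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w$ decreases, the subspace $\sum_{w'\ge w}B_{w'}$ grows exactly at the essential words. Since $\dim\End(W)=K$, this proves (1).

If $w$ is not essential, then $B_{uwv}\subseteq\sum_{w'>w}B_{uw'v}$, and $uw'v>uwv$. This proves (2).

For (3), consider the factors of length $e-K$ that begin at positions $1,\dots,K+1$. By (1) and (2), two of them agree, say those at positions $i<j$. The factor of length $e-K+j-i$ beginning at position $i$ then has period $j-i$, as required.

For (4), the $K+1$ infinite words obtained by deleting $0,\dots,K$ letters from the finite end cannot be pairwise distinct. Otherwise they would exhibit $K+1$ distinct essential words of a common length.
\end{proof}

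\begin{proposition}\label{prop:powers}
For every subspace $B\subseteq\End(W)$ there is an integer $T\ge1$ such that $B^{e+T}=B^e$ for all $e\ge E$.
\end{proposition}

\begin{proof}
We may assume $B\ne0$. Use a basis of $B$ as the alphabet, assigning to each letter the line that it spans. Then $B^e$ is spanned by the products along essential words of length $e$.

Let $T_0=|\mathrm{GL}_M(\FF)|$ and $T=K!\,T_0$. By the Fitting decomposition, $\varphi^{M+T_0}=\varphi^M$ for all $\varphi\in\End(W)$. Hence, for $1\le|v|\le K$ and $k\ge M$, the words $v^k$ and $v^{k+T/|v|}$ have the same product.

Let $e\ge E$. By Lemma~\ref{lem:words}(3), an essential word of length $e$ contains such a factor $v^k$ with $k\ge M$. Inserting $T/|v|$ copies of $v$ shows that $B^e\subseteq B^{e+T}$. An essential word of length $e+T$ contains such a factor with $k\ge M+T/|v|$. Deleting $T/|v|$ copies gives the reverse inclusion.
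\end{proof}

The period $T$ may be very large, but our algorithms use only the explicit bound $E$.

\subsection{Candidates for jumping numbers and roots}
From now on the alphabet is $[p]$, and essential words are taken with respect to the spaces $A_a$. For words of equal length, $w'>w$ means that $\val{w'}>\val w$.

\begin{proposition}\label{prop:nu}
The last $e$ digits of a $\nu$-invariant of level $e$ form an essential word.
\end{proposition}

\begin{proof}
Write $N=\val w+mp^e$ with $|w|=e$. If $w$ is not essential, then $A_wU\subseteq\sum_{w'>w}A_{w'}U$. Proposition~\ref{prop:rees} then gives
\[
I_e(N)\subseteq\sum_{w'>w}I_e(\val{w'}+mp^e)\subseteq I_e(N+1).\qedhere
\]
\end{proof}

In the next two definitions, $u$ and $v$ range over words with $|v|\ge1$ and $|u|+|v|\le K$, and expansions are in base $p$. Let
\begin{align*}
\mathcal C&=\{m+0.uvvv\ldots\mid m\in\NN,\ uv\text{ essential},\ \val v\ne0\}\subseteq{\mathbb Q}_{>0},\\
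\mathcal R&=\{\ldots vvvu\mid vu\text{ essential}\}\subseteq\ZZ_p.
\end{align*}
At most $K^3$ pairs $(u,v)$ occur in each definition.

\begin{cor}\label{cor:candidates}
Every $F$-jumping number of $\fa$ lies in $\mathcal C$. Every Bernstein--Sato root of $\fa$ lies in $\mathcal R$.
\end{cor}

\begin{proof}
The second assertion follows at once from Proposition~\ref{prop:nu} and parts (2) and (4) of Lemma~\ref{lem:words}.

Let $c=m+0.a_1a_2\ldots$ be an $F$-jumping number, written with infinitely many nonzero digits. Set $c_j=m+0.a_1\ldots a_j$, so that $c_j<c\le c_j+p^{-j}$. Since $\tau(\fa^{c_j})\ne\tau(\fa^c)$, for large $e$ there is a $\nu$-invariant $N$ of level $e$ with
\[
c_jp^e\le N<\lceil cp^e\rceil\le c_jp^e+p^{e-j}.
\]
The word formed by the last $e$ digits of $N$ is essential and begins with $a_1\cdots a_j$. As $j$ is arbitrary, Lemma~\ref{lem:words} applies to the infinite word $a_1a_2\cdots$.
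\end{proof}

\section{Algorithms}\label{sec:algorithms}

All of our algorithms that search for candidates share the following subroutine. Every subspace is stored by means of a basis.

\begin{algorithm}\label{alg:words}
$(L_1,\dots,L_K)=\operatorname{essentialWords}(f_1,\dots,f_r)$

\noindent\textbf{Input:} generators of $\fa$.

\noindent\textbf{Output:} for each $e\le K$, the set $L_e$ of essential words $w$ of length $e$, with the spaces $A_w$.
\begin{enumerate}
\item Compute $A_a$ for all $a\in[p]$, and find $L_1$ from the definition.
\item For $j=1,\dots,\lceil\log_2K\rceil$, do the following for all $e\le K$ with $2^{j-1}<e\le2^j$.
\begin{enumerate}
\item Form the set $C_e=\{uv\mid u\in L_{\lceil e/2\rceil},\ v\in L_{\lfloor e/2\rfloor}\}$ and the spaces $A_{uv}=A_uA_v$.
\item Let $L_e$ consist of those $w\in C_e$ with $A_w\not\subseteq\sum_{w'\in C_e,\ w'>w}A_{w'}$.
\end{enumerate}
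\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
By Lemma~\ref{lem:words}(2), the set $C_e$ contains all essential words of length $e$. By Lemma~\ref{lem:words}(1), the sum in the last step therefore equals the sum over all $w'>w$.
\end{proof}

\subsection{Test ideals and the $F$-pure threshold}

\begin{theorem}\label{thm:test}
Let $c=m+0.uvvv\ldots$, where $m\in\NN$ and $u,v$ are any words with $\val v\ne0$. Write
\[
A_uA_v^E\,U'=\bigoplus_{j=0}^rV_jz^j\qquad(V_j\subseteq R).
\]
Then $\tau(\fa^c)=\sum_{j\le\min(m,r)}\fa^{m-j}V_j$.
\end{theorem}

\begin{proof}
For $e=|u|+k|v|$ we have $\lceil cp^e\rceil=\val{uv^k}+mp^e+1$, because $0.vvv\ldots$ lies in $(0,1]$. By Proposition~\ref{prop:rees}, the ideal $I_e(\lceil cp^e\rceil)$ is the coefficient of $z^m$ in $P\cdot A_uA_v^kU'$. These ideals increase with $k$ and have union $\tau(\fa^c)$. By Proposition~\ref{prop:powers}, they are periodic in $k$ for $k\ge E$. Hence they are constant for $k\ge E$.
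\end{proof}

\begin{algorithm}\label{alg:fpt}
$c=\operatorname{threshold}(f_1,\dots,f_r)$

\noindent\textbf{Input:} generators of $\fa\subseteq\fm$.

\noindent\textbf{Output:} $\fpt(\fa)$.
\begin{enumerate}
\item List $\mathcal C\cap(0,r]$ using Algorithm~\ref{alg:words}.
\item For each $c$ in the list, compute generators of $\tau(\fa^c)$ by Theorem~\ref{thm:test}.
\item Return the least $c$ for which all these generators vanish at the origin.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
The threshold is an $F$-jumping number. It is at most $r$, since $\fa^{rp^e}\subseteq\fa^{[p^e]}$. Now apply Corollary~\ref{cor:candidates}.
\end{proof}

\subsection{Bernstein--Sato roots}
The definition of a root involves infinitely many comparisons of ideals. They can be replaced by a single comparison of vector spaces.

\begin{theorem}\label{thm:root}
An eventually periodic $p$-adic integer $\alpha=\ldots vvvu$ is a Bernstein--Sato root of $\fa$ if and only if
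\begin{equation}\label{eq:root}
A_v^EA_uU\not\subseteq P_{\le n+r}\cdot A_v^EA_uU'.
\end{equation}
\end{theorem}

\begin{proof}
Set $X_k=A_v^kA_uU$ and $X'_k=A_v^kA_uU'$, and let $e=|u|+k|v|$. By Proposition~\ref{prop:rees}, some $\nu$-invariant of level $e$ is congruent to $\alpha$ modulo $p^e$ exactly when $X_k\not\subseteq PX'_k$. The sets of $\nu$-invariants decrease with the level. Thus $\alpha$ is a root exactly when $X_k\not\subseteq PX'_k$ for all $k$. In particular, a root satisfies \eqref{eq:root}.

If $\alpha$ is not a root, then $X_k\subseteq PX'_k$ for some $k$. By Lemma~\ref{lem:contract}, we have $X_k\subseteq P_{\le n+r}X'_k$ for all large $k$. By Proposition~\ref{prop:powers}, there are arbitrarily large $k$ with $A_v^k=A_v^E$. So \eqref{eq:root} fails.
\end{proof}

\begin{algorithm}\label{alg:roots}
$\mathcal B=\operatorname{bsRoots}(f_1,\dots,f_r)$

\noindent\textbf{Input:} generators of $\fa$.

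\noindent\textbf{Output:} the Bernstein--Sato roots of $\fa$.
\begin{enumerate}
\item List $\mathcal R$ using Algorithm~\ref{alg:words}.
\item Return the elements $\ldots vvvu$ of $\mathcal R$ that satisfy \eqref{eq:root}.
\end{enumerate}
\end{algorithm}

This is correct by Corollary~\ref{cor:candidates} and Theorem~\ref{thm:root}.

\subsection{Space bounds}
We need two classical results. First, the rank of an $s\times s$ matrix over any field is computed by uniform circuits of polynomial size and depth $O(\log^2s)$ \cite{Mul}. Uniform circuits can be evaluated in space polynomial in their depth, the logarithm of their size, and the length of a field element \cite{Bor}. Second, Hermann's bound \cite{Hrm}, in the form given in the appendix of \cite{MM}, states that if $g\in(h_1,\dots,h_s)$ with $\deg h_i\le\delta$, then $g=\sum b_ih_i$ with $\deg b_i\le\deg g+(s\delta)^{2^n}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
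Let $\ell$ be the length of the input. Then $n,r\le\ell$, and the numbers $p^{n+r}$, $d$, $M$, $K$, $E$, and $\dim P_{\le n+r}$ are all $2^{\ell^{O(1)}}$.

On data of length $2^{\ell^{O(1)}}$, each of the following operations needs working space $\ell^{O(1)}$: adding, multiplying, or comparing integers; multiplying two matrices or two polynomials; and computing a rank. Ranks suffice to test an inclusion of subspaces. They also suffice to extract a basis from a list, by keeping each vector that increases the rank of its predecessors. Call it a \emph{round} to apply one such operation to $2^{\ell^{O(1)}}$ independent inputs. A sequence of $\ell^{O(1)}$ rounds, with all intermediate data of length $2^{\ell^{O(1)}}$, runs in polynomial space: intermediate results are not stored, and each bit is recomputed when it is needed.

A product of $2^{\ell^{O(1)}}$ subspaces of $\End(W)$ takes $\ell^{O(1)}$ rounds. For this we multiply along a balanced binary tree and extract a basis after each multiplication, so that every subspace is described by at most $K$ matrices. Balanced products likewise give the polynomials $f_1^{\mu_1}\cdots f_r^{\mu_r}$, and hence the spaces $A_a$. Algorithm~\ref{alg:words} then takes $O(\log K)$ further rounds. The candidates number $2^{\ell^{O(1)}}$ and are tested independently. They are compared by cross multiplication, without reducing fractions. Thus Algorithms~\ref{alg:fpt} and~\ref{alg:roots} run in polynomial space.

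For a given rational $c$, the integer $m$ and the lengths of $u$ and $v$ in Theorem~\ref{thm:test} can be taken to be $2^{O(\ell)}$. Long division produces these words in polynomial space. The formula in that theorem is therefore evaluated in $\ell^{O(1)}$ rounds as well. This proves (1), (2), and (3).

The generators just computed have number and degree $2^{\ell^{O(1)}}$, and the same holds for all exponents in $\mathcal C\cap(0,c]$. By Hermann's bound, membership in one of these ideals is the solvability of a linear system of size $2^{2^{\ell^{O(1)}}}$, whose entries are read off from the generators. Rank computations decide this in space $2^{\ell^{O(1)}}$. Finally, by Corollary~\ref{cor:candidates}, the $F$-jumping numbers are those elements of $\mathcal C$ whose test ideal differs from that of the preceding element of $\mathcal C\cup\{0\}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

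In this section the prime $p$ is fixed.

\subsection{Queue machines}
A \emph{queue machine} consists of a length $L\ge1$, given in unary, a set of states $\Sigma=\{0,\dots,\sigma-1\}$, and a nonempty partial map
\[
\delta\colon\Sigma\times\{0,1\}\longrightarrow\Sigma\times\{0,1\}.
\]
A \emph{transition} is a tuple $\theta=(s,b,s',b')$ with $\delta(s,b)=(s',b')$. A \emph{configuration} is an element $(s;b_1,\dots,b_L)$ of $\Sigma\times\{0,1\}^L$. If $\delta(s,b_1)=(s',b')$, its successor is $(s';b_2,\dots,b_L,b')$. If $\delta(s,b_1)$ is undefined, the run ends.

The following is the usual simulation of a space bounded computation, with a clock added to control runs from arbitrary configurations.

\begin{lemma}\label{lem:machine}
Fix a language in $\PSPACE$. From an input string one can construct, in polynomial time, a queue machine and a configuration $C_0$ with the following properties. If the string is in the language, then the run from $C_0$ is infinite. If it is not, then the run from every configuration is finite.
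\end{lemma}

\begin{proof}
Take a deterministic polynomial space Turing machine for the language. Encode its configurations by strings $\xi$ of $m$ bits, with $m$ polynomial in the input length, and let $\xi_0$ be the initial one. The successor $\xi^+$ and the property of being accepting are computed by Boolean circuits of polynomial size. We let halting configurations be their own successors; the behavior on invalid strings is irrelevant. For $0\le j<2^m$, define
\[
G(\xi,j)=\begin{cases}
(\xi_0,0)&\text{if $\xi$ is accepting,}\\
(\xi^+,j+1)&\text{if $\xi$ is not accepting and $j<2^m-1$,}
\end{cases}
\]
and leave $G$ undefined otherwise. If the input is accepted, then it is accepted in fewer than $2^m$ steps, so the orbit of $(\xi_0,0)$ is infinite. Conversely, any infinite orbit uses the first case at least twice. Between two consecutive uses it follows an accepting computation from $\xi_0$.

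The map $G$ is computed in place by a program of polynomial length acting on $L$ bits, which hold $(\xi,j)$ and scratch values. Each instruction either assigns to one bit a Boolean function of two bits, or halts if a specified bit equals $1$. Scratch bits are written before they are read.

A queue machine executes this program cyclically, using two full rotations of the queue per instruction: one to read the operands and one to write the result. Its state records the instruction, the rotation, the position in the rotation, and two bits. So there are polynomially many states. Let $C_0$ be the start of the program, with contents $(\xi_0,0)$. An infinite run from any configuration eventually reaches the start of the program, and from then on it traces an infinite orbit of $G$.
\end{proof}

Now fix a queue machine and a configuration $C_0$. Let $q$ be the least power of $p$ with $q\ge8\sigma$. Encode a configuration $C=(s;b_1,\dots,b_L)$ and a transition $\theta=(s,b,s',b')$ by the integers
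\[
[C]=2sq^{L-1}+\sum_{i=1}^Lb_iq^{L-i},\qquad
\rho(\theta)=(2s+b)q^L-2s'q^{L-1}-b'.
\]
Then $0\le[C]<q^L$ and $|\rho(\theta)|<q^{L+1}$. If $\theta$ takes $C$ to $C'$, then
\begin{equation}\label{eq:step}
[C']=q[C]-\rho(\theta).
\end{equation}

\begin{lemma}\label{lem:digits}
Let $\theta_1,\theta_2,\ldots$ denote arbitrary transitions, not necessarily forming a run.
\begin{enumerate}
\item For fixed $k$, the integer $\sum_{j=1}^k\rho(\theta_j)q^{k-j}$ determines $(\theta_1,\dots,\theta_k)$.
\item If $\sum_{j\ge1}\rho(\theta_j)q^{-j}$ is an integer, then the machine has an infinite run from some configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct transitions $\theta,\tilde\theta$ have distinct values of $2s+b$. Since $0\le 2s'q^{L-1}+b'\le q^L/4$, we have
\[
\tfrac34q^L\le|\rho(\theta)-\rho(\tilde\theta)|\le2\sigma q^L.
\]
As $2\sigma/(q-1)<3/4$, the first place at which two sequences differ contributes more than all later places together. This proves (1).

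For (2), write $\theta_j=(s_j,b_j,s'_j,b'_j)$, and set $s'_j=b'_j=0$ for $j\le0$. Then
\[
\sum_{j\ge1}\rho(\theta_j)q^{-j}=\sum_{j\ge1}\epsilon_jq^{L-j},
\qquad\epsilon_j=2(s_j-s'_{j-1})+(b_j-b'_{j-L}),
\]
and $|\epsilon_j|\le2\sigma-1<q-1$. The terms with $j\le L$ are integers. The remaining terms sum to an integer of absolute value less than $1$, hence to $0$. A first nonzero term among them could not be cancelled by the later ones, so $\epsilon_j=0$ for all $j>L$. By parity, $b_j=b'_{j-L}$ and $s_j=s'_{j-1}$ for $j>L$. Thus $\theta_{L+1},\theta_{L+2},\ldots$ is the run from $(s'_L;b'_1,\dots,b'_L)$.
\end{proof}

\subsection{Binary forms}
Set
\[
Q=q^{L+2},\qquad D=(q-1)Q,\qquad\omega(\theta)=\rho(\theta)-(q-1)[C_0].
\]
Since $|\omega(\theta)|<2q^{L+1}<D$, we may define a form of degree $2D$ by
\begin{equation}\label{eq:form}
f=\sum_\theta x^{D+\omega(\theta)}y^{D-\omega(\theta)}\in\FF[x,y].
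\end{equation}
It has one term for each transition and can be written down in polynomial time. In this subsection $\fa=(f)$ and $\fm=(x,y)$.

\begin{proposition}\label{prop:form}
The form \eqref{eq:form} satisfies $\fpt(f)\le1/D$. Moreover:
\begin{enumerate}
\item If the run from $C_0$ has at least $k$ steps, then $\fpt(f)>(1-q^{-k})/D$.
\item If $\fpt(f)=1/D$, then $-1/(q-1)$ is a Bernstein--Sato root of $f$.
\item If $-1/(q-1)$ is a Bernstein--Sato root of $f$, then the machine has an infinite run from some configuration.
\end{enumerate}
\end{proposition}

\begin{proof}
A binary form of degree at least $2p^e$ lies in $\fm^{[p^e]}$, so $\tau(f^{1/D})\subseteq\fm$. This is the first assertion.

Let $N_k=(q^k-1)/(q-1)$. Note that $N_k/(Qq^k)=(1-q^{-k})/D$, and that $N_k\equiv-1/(q-1)$ modulo $q^k$. Since $f^{N_k}=\prod_{j=1}^kf(x^{q^{k-j}},y^{q^{k-j}})$, we have
\begin{equation}\label{eq:expand}
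f^{N_k}=\sum_{\theta_1,\dots,\theta_k}x^{Q(q^k-1)+\Delta}\,y^{Q(q^k-1)-\Delta},
\end{equation}
where
\[
\Delta=\sum_{j=1}^k\rho(\theta_j)q^{k-j}-(q^k-1)[C_0].
\]
By Lemma~\ref{lem:digits}(1), the monomials in \eqref{eq:expand} are distinct.

(1) Let $\theta_1,\dots,\theta_k$ be the run from $C_0$, ending at $C_k$. By \eqref{eq:step}, the corresponding value of $\Delta$ is $[C_0]-[C_k]$, so $|\Delta|<Q$. Both exponents of this monomial are less than $Qq^k$. Hence $f^{N_k}\notin\fm^{[Qq^k]}$, and \eqref{eq:principal} gives $\fpt(f)>N_k/(Qq^k)$.

(2) For $p^e=Qq^k$ we have $N_k/p^e<1/D\le(N_k+1)/p^e$. By \eqref{eq:principal}, the ideal $I_e(N_k+1)$ lies in $\fm$ and $I_e(N_k)$ does not. So $N_k$ is a $\nu$-invariant of level $e$, and of all lower levels. Let $k$ tend to infinity.

(3) Suppose that all runs are finite. Let $\Gamma\subseteq\mathbb R$ be the compact set of all sums $\sum_{j\ge1}\rho(\theta_j)q^{-j}$. By Lemma~\ref{lem:digits}(2), it has positive distance from $\ZZ$. Every exponent in \eqref{eq:expand}, divided by $q^k$, lies within $O(q^{-k})$ of $Q\pm(\Gamma-[C_0])$, with a constant independent of $k$ and of the $\theta_j$. Therefore, for large $k$, all these exponents have remainder less than $q^k-2D$ modulo $q^k$.

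Fix such a $k$, and put $p^e=q^k$. Let $H$ be the space of polynomials of degree less than $p^e$ in each variable. We can write
\[
f^{N_k}=\sum_i m_i^{p^e}g_i,
\]
where the $m_i$ are distinct monomials and both $g_i$ and $fg_i$ lie in $H$. As $\psi$ ranges over the linear forms on $H$, the elements $\sum_i\psi(g_i)m_i$ generate $I_e(N_k)$, and the elements $\sum_i\psi(fg_i)m_i$ generate $I_e(N_k+1)$. Multiplication by $f$ is injective, so the families $(g_i)$ and $(fg_i)$ satisfy the same linear relations. The two sets of generators therefore coincide.

By \eqref{eq:principal}, it follows that no integer $N_k+mp^e$ with $m\ge0$ is a $\nu$-invariant of level $e$. These are all the nonnegative integers congruent to $-1/(q-1)$ modulo $p^e$. Hence $-1/(q-1)$ is not a root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Both problems lie in $\PSPACE$ by Theorem~\ref{thm:upper}. Apply Proposition~\ref{prop:form} to the machine of Lemma~\ref{lem:machine}. The following three statements are then equivalent: the input string is in the language; $\fpt(f)=1/D$; and $-1/(q-1)$ is a Bernstein--Sato root of $f$. This proves hardness under restriction (1).

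For restriction (2), compute the monomials of $f$ by repeated squaring. This introduces polynomially many variables $t_1,\dots,t_s$ and relations $t_i-\pi_i$, where $\pi_i$ is a product of two of $x,y,t_1,\dots,t_{i-1}$. Modulo these relations, $f$ equals a linear form in the $t_i$. Let $\fb$ be generated by the relations and this linear form. A triangular automorphism fixing the origin carries $\fb$ to $(t_1,\dots,t_s,f)$.

For the latter ideal, the coefficient of $t^\gamma$ in $\fb^N$ is the ideal $(f^{\max(N-|\gamma|,0)})$ of $\FF[x,y]$. Hence
\[
(\fb^N)^{[1/p^e]}=\bigoplus_{\gamma\in\NN^s}t^\gamma\,I_e\big(N-p^e|\gamma|-s(p^e-1)\big),
\]
where $I_e$ refers to $f$ and is the unit ideal at negative arguments. The summand $\gamma=0$ and \eqref{eq:fpt} give $\fpt(\fb)=s+\fpt(f)$. Moreover, $N$ is a $\nu$-invariant of $\fb$ of level $e$ exactly when $N-jp^e-s(p^e-1)$ is one of $f$ for some $j\ge0$. So $\alpha$ is a root of $f$ if and only if $\alpha-s$ is a root of $\fb$. This transfers both hardness statements to $\fb$.
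\end{proof}

\subsection{Jumping numbers}
Mayr and Meyer \cite{MM} proved that the word problem for finitely presented commutative semigroups is $\EXPSPACE$-complete. Over any field, this is the problem of whether a difference of monomials lies in an ideal generated by such differences. Introducing variables for products, as in the last proof, we see that it is $\EXPSPACE$-hard to decide whether
\[
g\in J=(g_1,\dots,g_s)\subseteq\FF[x_1,\dots,x_n]
\]
when $J\ne0$ and all these polynomials have degree at most $2$. We now build a hypersurface whose test ideal can change at one prescribed exponent only by losing $g$.

\begin{proposition}\label{prop:jump}
With $g$ and $J$ as above, adjoin variables $t,y_0,\dots,y_s$, and let
\[
f=t^{p^3}h,\qquad h=g^pt^{p-1}y_0+\sum_{i=1}^sg_i^py_i.
\]
Then
\[
\tau(f^c)=\begin{cases}
t^{p^2}(J+(g))&\text{if }1/p\le c<1/p+1/p^4,\\
t^{p^2}(J+(tg))&\text{if }c=1/p+1/p^4.
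\end{cases}
\]
\end{proposition}

\begin{proof}
Let $e\ge3$ and $0\le N\le p^{e-3}$. Since $\deg h\le3p<p^3$, we have $\deg h^N<p^e$. Thus the monomials of $f^N$ have distinct exponent vectors modulo $p^e$, and only the exponent of $t$ can reach $p^e$. As $J\ne0$, the variable $t$ does not divide $h$, so the least exponent of $t$ in $f^N$ is $p^3N$. Consequently $I_e(N)$ is the unit ideal for $N<p^{e-3}$, and it is $(t)$ for $N=p^{e-3}$.

Now $I_{e+1}(p^e+N)=(f\,I_e(N))^{[1/p]}$. Taking $e$ large, we find that $\tau(f^c)$ is $(f)^{[1/p]}$ in the first case and $(tf)^{[1/p]}$ in the second. These ideals are read off from
\begin{align*}
f&=(t^{p^2}g)^p\,t^{p-1}y_0+\sum_i(t^{p^2}g_i)^p\,y_i,\\
tf&=(t^{p^2+1}g)^p\,y_0+\sum_i(t^{p^2}g_i)^p\,ty_i.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expspace}]
Both problems lie in $\EXPSPACE$ by Theorem~\ref{thm:upper}. The polynomial of Proposition~\ref{prop:jump} has degree at most $p^3+3p$ and is computed in polynomial time. Setting the new variables equal to zero shows that $g\in J+(tg)$ if and only if $g\in J$. Hence $c=1/p+1/p^4$ is an $F$-jumping number exactly when $g\notin J$, and $t^{p^2}g\in\tau(f^c)$ exactly when $g\in J$. Since $\EXPSPACE$ is closed under complements, both problems are hard for it.
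\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $p=2$. Consider the machine with one state, length $L=2$, and $\delta(0,b)=(0,1-b)$, started at $C_0=(0;0,0)$. Here $q=8$, the two transitions have codes $-1$ and $64$, and the run is the cycle
\[
0\mapsto1\mapsto9\mapsto8\mapsto0.
\]
The form \eqref{eq:form} is
\[
f=x^{28671}y^{28673}+x^{28736}y^{28608}.
\]
By Proposition~\ref{prop:form}, we have $\fpt(f)=1/28672$, and $-1/7$ is a Bernstein--Sato root of $f$.
\end{example}

\begin{example}
Apply the construction in Lemma~\ref{lem:machine} to a map $G$ with no accepting strings, so that the machine merely runs its clock. All runs are finite, and the run from $C_0$ has at least $k=2^m-1$ steps. By Proposition~\ref{prop:form},
\[
0<\frac1D-\fpt(f)<\frac1{Dq^k}.
\]
The denominator of $\fpt(f)$ therefore exceeds $q^{2^m-1}$, although $f$ is described by $m^{O(1)}$ bits. The same is true of the associated ideal generated in degree at most $2$. Thus the exponentially long output allowed in Theorem~\ref{thm:upper}(2) does occur.
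\end{example}

\begin{example}
The forms \eqref{eq:form} present no difficulty in characteristic zero. The log canonical threshold of a complex binary form of degree $2D$ is the minimum of $1/D$ and the reciprocals of the multiplicities of its linear factors. A factor other than $x$ or $y$ has multiplicity less than the number of terms, which here is at most $2\sigma<D$. So the complex form defined by \eqref{eq:form} has log canonical threshold $1/D$ exactly when
\[
\min_\theta\omega(\theta)\le0\le\max_\theta\omega(\theta).
\]
Deciding the corresponding equality for its reduction modulo $p$ is $\PSPACE$-complete.
\end{example}

\end{document}
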